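# Single-time pseudo-states witness every superposition of causal orders that is not yet completed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a weak measurement at one instant tell a superposition of causal orders from every classical mixture of them? Can it do so when nothing is known about the devices that act before and after it? How late in the process can it be made? We answer these questions for the quantum SWITCH. We derive two inequalities for single-time pseudo-states that hold for all incoherent mixtures of pre- and post-selection orders, with arbitrary states, dynamics and quantum memory. The first detects every coherent superposition of two distinct nonorthogonal selections, in any dimension. The second is tight. It bounds the negative eigenvalue of a qubit pseudo-state by $-1/4$, whereas the SWITCH reaches $(1-\sqrt3)/2$. For any number of events and a pure input, we then prove that weak values at one probe can rule out all causally separable processes exactly when two coherently superposed orders differ in what follows the probe. In all other cases no measurement at that probe can do so, however strong.

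---

*Introduction.*— A system pre-selected in $|\psi\rangle$ and post-selected in $|\phi\rangle$ is described between the two selections by a pair of states [1,2]. A weak measurement of $K$ in this interval returns the weak value $\mathrm{tr}(K\Gamma_\uparrow)$ [3], where

$$\Gamma_\uparrow=\frac{|\psi\rangle\langle\phi|}{\langle\phi|\psi\rangle}.\tag{1}$$

Exchanging the selections replaces $\Gamma_\uparrow$ by $\Gamma_\downarrow=\Gamma_\uparrow^\dagger$. Weak values at one time therefore carry information about the order of the events around it. Superpositions and mixtures of such pairs are described by two-time states [2,4].

In the quantum SWITCH [5], a control system sets the order of operations and can be placed in superposition. The resulting process is causally nonseparable: classical uncertainty about the order cannot explain it [6,7]. With all devices characterized, this can be witnessed at any nonzero coherence of the control [8]. For two events, one trusted party suffices if it lies inside the SWITCH [9] or in its past [10], but not if it lies in its future [9]. These tests use full-strength operations at the trusted site. Trust in the devices can be removed altogether by adding parties and shared entanglement [10–12].

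Pusuluk, Gedik and Vedral [13] proposed to examine instead the operator of weak values, which they call a single-time pseudo-state. For a qubit, they compared the mixture $(\Gamma_\uparrow+\Gamma_\downarrow)/2$ with a coherent superposition, whose pseudo-state is $q\Gamma_\uparrow+(1-q)\Gamma_\downarrow$. When $\mathrm{Re}\,q=1/2$ and $q\neq1/2$, the two have different negative eigenvalues. This test needs $\psi$ and $\phi$ to be known, and it excludes only one mixture. It cannot exclude a definite order, because an entangled ancilla prepares the same superposition of two-states [2,13].

Related work obtains quasi-probabilities from the interference of orders [14] and separates some entangled two-states from mixtures by ideal measurements [15]. Most recently, Lie showed that the joint first-order response of two trusted laboratories certifies the nonseparability of certain bipartite process matrices [16].

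Our aim is to make the single-time pseudo-state a complete witness for the SWITCH, trusting only the weak probe. We first bound the pseudo-states of all incoherent mixtures and show that every coherent superposition violates the bounds. We then determine, for any number of events, exactly which superpositions a given probe can certify. To our knowledge, this criterion was not known even for probes of full strength.

*Incoherent superposition of causal orders.*— Let a probe $C$ act once on a $d$-level system at time $t$. Two laboratories $A$ and $B$ and a final detector $F$ produce classical records $o=(a,b,f)$. The probe is trusted, and its choice of measurement is private. Everything else is a black box.

Seen from the probe, the rest of the experiment is a circuit with one open slot [17]. After purification, it consists of a state $|\chi\rangle$ of the system and a memory at time $t$, together with orthogonal projectors $\Pi_o$ that represent the records, referred to time $t$. We define

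$$W_o(K,L)=\langle\chi|L^\dagger\Pi_oK|\chi\rangle,\qquad \mathrm{tr}(K\Gamma_o)=W_o(K,\mathbb I).\tag{2}$$

The probe's Kraus operator $K$ and the record $o$ occur together with probability $W_o(K,K)$. The trace $p_o$ of $\Gamma_o$ is the undisturbed probability of $o$, and $\Gamma_o/p_o$ is the pseudo-state of that subensemble. The state entering the probe is $\rho=\sum_o\Gamma_o$. An omitted record index is always summed over.

An arbitrarily weak coupling $g$ gives access to $\Gamma_o$. For $K=K^\dagger=K^{-1}$, the two outcomes of the instrument $(\cos g\,\mathbb I\pm\sin g\,K)/\sqrt2$ occur jointly with $o$ with probabilities that differ by exactly $\sin 2g\;\mathrm{Re}\,\mathrm{tr}(K\Gamma_o)$. Replacing $\pm\sin g$ by $\mp i\sin g$ gives the imaginary part. Such $K$ span all operators.

By an *incoherent superposition* we mean any mixture of ordered circuits in each of which $A$ or $B$ makes its record before $t$. This includes all mixtures of $A\prec C\prec B$ and $B\prec C\prec A$, whatever the weights, devices, dynamics and memory. We use only one property: a record made before $t$ is stored in the memory, so it commutes with every operator on the system.

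Let $P=|\psi\rangle\langle\psi|$ and $Q=|\phi\rangle\langle\phi|$, with $c=|\langle\phi|\psi\rangle|^2\in(0,1)$. Take $a,b\in\{0,1\}$, where $a=1$ claims that $\psi$ was found and $b=1$ that $\phi$ was found. The pseudo-states themselves test these claims, through

$$\begin{aligned}\delta_A^2&=p_{a=1}+\mathrm{tr}(P\rho)-2\,\mathrm{Re}\,\mathrm{tr}(P\Gamma_{a=1}),\\ \delta_B^2&=p_{b=1}+\mathrm{tr}(Q\rho)-2\,\mathrm{Re}\,\mathrm{tr}(Q\Gamma_{b=1}).\end{aligned}\tag{3}$$

If $\Pi_A$ and $\Pi_B$ project onto $a=1$ and $b=1$, then $\delta_A=\|(\Pi_A-P)\chi\|$ and $\delta_B=\|(\Pi_B-Q)\chi\|$. These are Ozawa's errors [18], written in terms of weak values as in Ref. [19]. Our first result is that *every incoherent superposition, in any dimension, obeys*

$$\mathcal S\equiv\sum_f\big|\mathrm{Im}\,\mathrm{tr}\big([Q,P]\,\Gamma_{11f}\big)\big|\le\sqrt{p_{11}}\,(\delta_A+\delta_B).\tag{4}$$

To prove it, use $PQP=cP$ to write

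$$[Q,P]-(1-c)\mathbb I=(Q-\mathbb I)-T,\qquad T=(Q+PQ-c\mathbb I)(\mathbb I-P).$$

Choose phases so that $\phi=\sqrt c\,\psi+\sqrt{1-c}\,\psi^\perp$. Then $T\psi=0$, and $T\psi^\perp=2\sqrt{c(1-c)}\,\psi+(1-2c)\psi^\perp$ is a unit vector. On the orthogonal complement of these two vectors, $T=-c\mathbb I$. Hence $\|T\|=1$.

Suppose that $A$ makes its record before $t$. Then $\Pi_A$ commutes with $P$ and $Q$, and

$$\begin{aligned}\xi&\equiv\Pi_A\Pi_B\big([Q,P]-(1-c)\mathbb I\big)\chi\\&=-\Pi_A\Pi_B(\Pi_B-Q)\chi-\Pi_BT\,\Pi_A(\Pi_A-P)\chi .\end{aligned}\tag{5}$$

Thus $\|\xi\|\le\delta_A+\delta_B$. Since $\mathrm{tr}([Q,P]\Gamma_{11f})=(1-c)p_{11f}+\langle\chi|\Pi_{11f}|\xi\rangle$, its imaginary part has modulus at most $\sqrt{p_{11f}}\,\|\Pi_{11f}\xi\|$. Summing over $f$ and applying the Cauchy–Schwarz inequality gives Eq. (4).

The case in which $B$ precedes $t$ is symmetric. Under mixing, $\mathcal S$ is convex, while $p_{11}$, $\delta_A^2$ and $\delta_B^2$ are linear. One more use of Cauchy–Schwarz therefore extends Eq. (4) to all mixtures.

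For a qubit with complementary selections, we can find the exact boundary. Let $a,b,f=\pm1$ be guesses for the Pauli operators $Z$, $X$ and $Y$, and define

$$\begin{gathered}E_Z=\sum_o a\,\mathrm{Re}\,\mathrm{tr}(Z\Gamma_o),\qquad E_X=\sum_o b\,\mathrm{Re}\,\mathrm{tr}(X\Gamma_o),\\ E_Y=\sum_o f\,\mathrm{Re}\,\mathrm{tr}(Y\Gamma_o).\end{gathered}\tag{6}$$

No runs are discarded. The operator $\bar\Gamma=(\mathbb I+E_XX+E_YY+E_ZZ)/2$ is the average Hermitian pseudo-state after each Bloch component has been multiplied by its guess. Our second result is that *a triple in $[-1,1]^3$ arises from an incoherent superposition if and only if*

$$\arccos|E_X|+\arccos|E_Y|+\arccos|E_Z|\ \ge\ \frac\pi2 .\tag{7}$$

Let $\hat A,\hat B,\hat F$ be the mutually commuting $\pm1$ observables of the records, and suppose that $A$ precedes $t$. Consider the four unit vectors

$$i\hat A\hat B\chi,\qquad i\hat AX\chi,\qquad Y\chi,\qquad \hat F\chi$$

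with the real inner product $\mathrm{Re}\langle\cdot|\cdot\rangle$. Consecutive vectors have inner products $E_X$, $E_Z$ and $E_Y$. The middle value follows from $X\hat AY=i\hat AZ$. The first and last vectors are orthogonal, because $\langle\chi|\hat A\hat B\hat F|\chi\rangle$ is real. The triangle inequality for angles now gives Eq. (7) without the absolute values, and changing the signs of the records supplies them.

If $B$ precedes $t$, exchange $(\hat A,Z)$ with $(\hat B,X)$ and reverse the signs of $Y$ and $\hat F$. The same inequality results. Since $\arccos$ is decreasing and concave on $[0,1]$, it holds for mixtures too. Appendix A shows that every allowed triple is attained.

For a constant record $a$, Eq. (7) is an angular form of Branciard's error trade-off [20], and the use of angles between real vectors comes from that work. Here the third angle belongs to the pre-selection record. Because the three angles enter symmetrically, the bound survives uncertainty about which record came first.

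Equation (7) implies a linear bound and a bound on the lower eigenvalue $\lambda_-$:

$$E_X+E_Y+E_Z\le\frac{3\sqrt3}{2},\qquad \lambda_-(\bar\Gamma)\ge-\frac14 .\tag{8}$$

The first follows from the concavity of the cosine. For the second, decrease the three angles $\alpha,\beta,\gamma$ until they sum to $\pi/2$. Then

$$\cos^2\alpha+\cos^2\beta+\cos^2\gamma=2+2\sin\alpha\sin\beta\sin\gamma\le 9/4,$$

so the Bloch vector of $\bar\Gamma$ has length at most $3/2$. Both bounds are reached when all three angles equal $\pi/6$. In particular, the eigenvalue $(1-\sqrt2)/2\approx-0.207$ of the equal mixture in Ref. [13] is not a valid threshold once the devices are unknown.

*Coherent superposition of causal orders.*— Now let a control qubit in an arbitrary state $\kappa$ choose between the two orders, and let the system start in $\rho_0$. The laboratories perform projective measurements $\{P_a\}$ and $\{Q_b\}$. With

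$$V_{ab}(K)=|{\uparrow}\rangle\langle{\uparrow}|\otimes Q_bKP_a+|{\downarrow}\rangle\langle{\downarrow}|\otimes P_aKQ_b\tag{9}$$

and detector effects $F_f$, the pseudo-states are given by

$$\mathrm{tr}(K\Gamma_{abf})=\mathrm{tr}\big[F_f\,V_{ab}(K)\,(\kappa\otimes\rho_0)\,V_{ab}(\mathbb I)^\dagger\big].\tag{10}$$

We write $D=|{\uparrow}\rangle\langle{\uparrow}|-|{\downarrow}\rangle\langle{\downarrow}|$.

First take $P_1=P$ and $Q_1=Q$. Then $V_{ab}(P)=aV_{ab}(\mathbb I)$ and $V_{ab}(Q)=bV_{ab}(\mathbb I)$, so $\delta_A=\delta_B=0$ and the right side of Eq. (4) vanishes. The commutator satisfies $V_{11}([Q,P])=(1-c)D\,V_{11}(\mathbb I)$. After the records $a=b=1$, the unnormalized state $\tau$ of the control has the off-diagonal element

$$\tau_{\uparrow\downarrow}=\kappa_{\uparrow\downarrow}\,\mathrm{tr}(QP\rho_0QP)=\kappa_{\uparrow\downarrow}\,c\,\langle\phi|\psi\rangle\langle\psi|\rho_0|\phi\rangle .$$

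Measuring the control in the basis $(|{\uparrow}\rangle\pm e^{i\vartheta}|{\downarrow}\rangle)/\sqrt2$ gives $\mathcal S=2(1-c)\,|\mathrm{Im}(e^{i\vartheta}\tau_{\uparrow\downarrow})|$. For the best phase,

$$\mathcal S=2\,c^{3/2}(1-c)\,\big|\kappa_{\uparrow\downarrow}\langle\psi|\rho_0|\phi\rangle\big| .\tag{11}$$

Hence Eq. (4) is violated whenever $\kappa_{\uparrow\downarrow}\langle\psi|\rho_0|\phi\rangle\ne0$, and one of the two phases $\vartheta=0,\pi/2$ already shows it. If this product vanishes, so do the cross terms of $V_{11}(K)(\kappa\otimes\rho_0)V_{11}(L)^\dagger$, and the selected ensemble contains no superposition.

The test therefore misses no coherent superposition. It covers unequal amplitudes, partial dephasing and unpolarized input. In the notation of Ref. [13], $\mathcal S$ measures $\mathrm{Im}\,q$. The case $q=1/2$, which no single pseudo-state can resolve, is avoided by changing $\vartheta$.

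Next take $P_a=|z_a\rangle\langle z_a|$ and $Q_b=|x_b\rangle\langle x_b|$, the eigenprojectors of $Z$ and $X$. As before, $E_Z=E_X=1$. From $Y=iXZ=-iZX$ we get $V_{ab}(Y)=iab\,D\,V_{ab}(\mathbb I)$.

Given $a$ and $b$, the control and the system lie in the span of $|{\uparrow},x_b\rangle$ and $|{\downarrow},z_a\rangle$. The off-diagonal element $\tau_{ab}$ of their unnormalized state has modulus $|\kappa_{\uparrow\downarrow}\langle z_a|\rho_0|x_b\rangle|/2$. The detector acts last, so it may be told $a$ and $b$, as it may in the incoherent case. Let it measure $e^{-i\vartheta}|{\uparrow},x_b\rangle\langle{\downarrow},z_a|+\mathrm{H.c.}$ on this span. The contribution to $E_Y$ is $-2ab\,\mathrm{Im}(e^{i\vartheta}\tau_{ab})$. Choosing the best phase for each pair of records gives

$$E_Z=E_X=1,\qquad E_Y=|\kappa_{\uparrow\downarrow}|\sum_{a,b}|\langle z_a|\rho_0|x_b\rangle| .\tag{12}$$

The sum is positive for every $\rho_0$, so Eq. (7) is violated for every $\kappa_{\uparrow\downarrow}\neq0$.

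For an eigenstate of $Y$ as input, $E_Y=2|\kappa_{\uparrow\downarrow}|$. At full coherence all three correlators equal one, and $\lambda_-=(1-\sqrt3)/2\approx-0.366$. If noise reduces them by a common factor $v$, the violation persists for $v>\sqrt3/2$. The SWITCH thus solves the mean king's problem of Vaidman, Aharonov and Albert [21], although in each of the superposed orders one answer is recorded before the king measures.

The same data measure the coherence. Write them as an incoherent superposition with weight $1-w$ plus any other process with weight $w$. No process has $|E_j|>1$, so the incoherent part must have $E_X=E_Z=1$. By Eq. (7) it then has $E_Y=0$, and therefore $w\ge2|\kappa_{\uparrow\downarrow}|$. If $\kappa_{\uparrow\uparrow}=\kappa_{\downarrow\downarrow}$, the state $\kappa$ is itself a mixture of a pure state with this weight and a diagonal state. Full process tomography could not certify a larger weight.

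It remains to exclude the other causally separable processes. Every such process is a circuit with classical control of order [22,23]. In these circuits each party is called once, and the next party is selected by the classical outcome of an operation on what the circuit holds so far. The detector has no output and can always be placed last.

The only runs not yet covered are those in which the probe is called first. They cannot be ignored, since the solution in Ref. [21] reaches $E_X=E_Y=E_Z=1$ with all records made after $t$. In these runs, however, the probe receives an unnormalized state $\varrho$ that is independent of all settings.

We therefore add two freely chosen settings $j=0,1$, in which both laboratories reset the system to $|j\rangle$. Let $\rho^{(j)}$ be the states then seen by the probe. Since $\varrho\le\rho^{(j)}$ for both values of $j$,

$$\mathrm{tr}\,\varrho\le\epsilon\equiv1-\langle0|\rho^{(0)}|0\rangle+\langle0|\rho^{(1)}|0\rangle .$$

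Every causally separable process thus obeys

$$E_X+E_Y+E_Z\le\frac{3\sqrt3}{2}+\Big(3-\frac{3\sqrt3}{2}\Big)\epsilon ,\tag{13}$$

and for $\epsilon=0$ it obeys Eqs. (4) and (7). The SWITCH has $\epsilon=0$, so the violations above certify causal nonseparability.

*Witnessing superpositions of many causal orders.*— Consider now $N$ laboratories and the probe. The control has one basis state $|\pi\rangle$ for each ordering $\pi$ of these $N+1$ operations, and its state $\kappa$ is arbitrary. The system has dimension $d\ge2$ and starts in a pure state $|0\rangle$. The final detector receives the control and the system.

We may design the laboratories and the detector and give them freely chosen settings, but the analysis treats them as black boxes. Call the ordered list of laboratories that follow the probe in $\pi$ the *future* of $\pi$. Our third result is the following dichotomy.

> *If $\kappa_{\pi\sigma}\neq0$ for two orders with different futures, there are devices whose single-time pseudo-states no causally separable process can reproduce. At most two laboratories are active, and they and the detector need two settings each.*
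>
> *If there is no such pair, then for all devices a mixture of fixed orders reproduces the statistics of every measurement at the probe, of any strength.*

The two parts are proved in Appendices B and C. The first rests on a simple observation. When the detector reads out the order, the weak values saturate a Cauchy–Schwarz inequality, and this fixes the forms $W_o$ in every rival model. The rival is then so constrained that it fails when the detector interferes $\pi$ with $\sigma$.

A probe placed before all $N$ events thus detects every coherence among their $N!$ orders. A probe placed after all of them detects none. At intermediate positions it detects exactly those superpositions whose branches have not yet merged into a common future. For two events at full coherence and full measurement strength, this recovers the positive and negative results of Refs. [9,10]. It also shows that those certifications survive arbitrarily weak probing and any dephasing short of complete.

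*Open problems.*— As in Ref. [13], the probe acts while the process is running, but its readings are sorted afterwards according to later records. This is unavoidable for the SWITCH: if the control is discarded, all statistics depend only on the diagonal of $\kappa$. An experiment must also collect the records without revealing the order. The time-delocalized photonic measurements of Ref. [24] are of this kind.

Equations (4) and (7) allow mixed inputs, whereas the dichotomy assumes a pure one. Appendix C shows that this assumption cannot simply be dropped, and the criterion for partially mixed inputs remains open. We have also not found the exact analogue of Eq. (7) for noncomplementary selections, or the optimal noise tolerance for many orders. Finally, it would be natural to extend the dichotomy to circuits in which the control itself evolves between events [23].

*Appendix A: Attaining the incoherent bound.*— Let $\alpha,\beta,\gamma\ge0$ sum to $\pi/2$. Laboratory $A$ always records $+1$ and prepares the system and a memory qubit in

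$$\chi=\cos(\gamma/2)|00\rangle+\sin(\gamma/2)|11\rangle ,$$

so that $E_Z=\cos\gamma$. The vectors $e_1=iX\chi$ and $Y\chi$ are orthogonal to $\chi$, and $\langle e_1|Y\chi\rangle=\cos\gamma$. Hence $Y\chi=e(\gamma)$, where $e(s)=\cos s\,e_1+\sin s\,e_2$ for some unit vector $e_2$ orthogonal to $\chi$ and $e_1$.

The vectors $u_1=-ie(-\alpha)$ and $u_2=e(\gamma+\beta)$ are orthogonal to each other and to $\chi$. Complete these three to an orthonormal basis with $u_3$. After the probe, $B$ measures in the basis

$$(\chi+b\,u_1+f\,u_2+bf\,u_3)/2$$

and passes $f$ to the detector. Then $\hat B\chi=u_1$ and $\hat F\chi=u_2$, which gives $E_X=\cos\alpha$ and $E_Y=\cos\beta$. Flipping the records at random multiplies the three correlators by independent factors in $[-1,1]$. This fills the region (7).

*Appendix B: Orders with different futures.*— Let $\kappa_{\pi\sigma}\ne0$. After possibly exchanging $\pi$ and $\sigma$, one of two cases holds:

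(i) some laboratory $A$ follows the probe in $\pi$ and precedes it in $\sigma$;

(ii) two laboratories appear as $C\prec A\prec B$ in $\pi$ and as $C\prec B\prec A$ in $\sigma$.

All other laboratories apply the identity. We take $d=2$. For larger $d$, we work in the span of $|0\rangle$ and one further vector $|1\rangle$. The observed $\rho$ is then supported on that subspace, so the state of any rival model is too, and the argument is unchanged.

When *off*, $A$ and $B$ apply the identity. When *on*, they measure in the respective bases

$$|x_a\rangle=\frac{|0\rangle+a|1\rangle}{\sqrt2},\qquad |y_b\rangle=\frac{|0\rangle+ib|1\rangle}{\sqrt2},$$

and then send out $|1\rangle$. We write $X_a$ and $Y_b$ for the corresponding projectors. In its first setting, the detector measures the control in the basis of orders and the system in the $X$ basis. In its second, it tests whether the control is in $(|\pi\rangle+e^{i\vartheta}|\sigma\rangle)/\sqrt2$.

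Suppose that a causally separable model, with forms $W'_o$, gives the same $\Gamma_o$ as the SWITCH for all settings.

**Step 1: The weak values fix the forms.** In the first detector setting, the SWITCH has $W_o(K,K)=|\ell_o(K)|^2$ with $\ell_o$ linear. Apart from the square root of a diagonal element of $\kappa$, the number $\ell_o(\mathbb I)$ is a product of overlaps between $|0\rangle$ or $|1\rangle$ and eigenvectors of $X$ or $Y$. It is therefore nonzero unless $\ell_o$ vanishes identically. For $p_o>0$, the Cauchy–Schwarz inequality gives

$$W'_o(K,K)\ \ge\ \frac{|\mathrm{tr}(K\Gamma_o)|^2}{p_o}=W_o(K,K).\tag{B1}$$

This is the inequality behind the optimality of weak values as estimates [25,26]. For $p_o=0$ we have $W_o=0$, so $W'_o(K,K)\ge W_o(K,K)$ holds for every $o$. By Eq. (2), both sides sum over $o$ to $\mathrm{tr}(\rho K^\dagger K)$. Hence $W'_o=W_o$.

Sums over $f$ do not depend on the detector setting. The identity $W'_{ab}=W_{ab}$ therefore also holds in the second setting, which we use from now on.

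**Step 2: Constraints from the order.** Split $W'_o=\sum_rW^r_o$ into positive forms according to the relative order $r$ in which the rival calls $A$, $B$ and $C$. The idle laboratories are part of its circuit. Summing over the outcomes of later operations removes their influence. This gives the following rules and their images under $A\leftrightarrow B$, in which all operators $\varrho$ are positive.

- (R1) Summed over all records, the branches with $C$ first give $\mathrm{tr}(\varrho L^\dagger K)$, with $\varrho$ independent of the settings.
- (R2) $W^{CAB}_a$ and $W^{ACB}_a$ are independent of the setting of $B$, and $W_a^{ACB}(K,L)=\mathrm{tr}(\varrho_aL^\dagger K)$.
- (R3) $W^{ABC}_{ab}(K,L)=\mathrm{tr}(\varrho_{ab}L^\dagger K)$.

In case (i), $B$ is dropped from $r$. Then (R1) applies to $CA$, and $W_a^{AC}(K,L)=\mathrm{tr}(\varrho_aL^\dagger K)$.

For any of these forms, define a positive operator $G$ by $\langle v|G|u\rangle=W(|u\rangle\langle0|,|v\rangle\langle0|)$. In the SWITCH, only orders in which no active laboratory precedes the probe contribute to $G$. Consequently,

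$$\begin{aligned}G_a&\propto X_a&&\text{if only }A\text{ is on},\\ G_b&\propto Y_b&&\text{if only }B\text{ is on},\\ G_{ab}&\in\mathrm{span}\{X_a,Y_b\}&&\text{if both are on}.\end{aligned}\tag{B2}$$

By Step 1, the rival's operators, summed over $r$, satisfy the same relations.

With both laboratories off, $\rho=|0\rangle\langle0|$, so (R1) gives $\varrho\propto|0\rangle\langle0|$. In every setting, the branches with $C$ first therefore vanish on the argument $|1\rangle\langle1|$. Their pseudo-states obey

$$\langle0|\Gamma^r_o|u\rangle=W_o^r(|u\rangle\langle0|,\mathbb I)=\langle0|G^r_o|u\rangle.\tag{B3}$$

A branch with $G_o^r=0$ has $\langle0|\Gamma_o^r=0$, by Cauchy–Schwarz.

**Step 3: Case (i).** With $A$ on, $G_a^{AC}=\langle0|\varrho_a|0\rangle\,\mathbb I$. This operator is bounded above by a multiple of the rank-one projector $X_a$, so it vanishes. By positivity, so does each $G^{AC}_{af}$. Equation (B3) then shows that $\langle0|\Gamma_{af}|0\rangle$ is real.

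In the SWITCH, both orders have amplitude $1/\sqrt2$ and final state $|1\rangle$ for $K=\mathbb I$. The operator $K=|0\rangle\langle0|$ keeps $\pi$ and removes $\sigma$. When the detector's test succeeds,

$$\langle0|\Gamma_{af}|0\rangle=\tfrac14\big(\kappa_{\pi\pi}+e^{i\vartheta}\kappa_{\pi\sigma}\big).\tag{B4}$$

For a suitable $\vartheta$ this is not real, which is a contradiction.

**Step 4: Case (ii).** Let both laboratories be on. By (R2), we may evaluate $G_a^{ACB}$ and $G_a^{CAB}$ with $B$ off, where Eq. (B2) bounds both by a multiple of $X_a$. The first is proportional to $\mathbb I$ and must vanish. The second is a sum of positive operators, so $G^{CAB}_{abf}=m_{abf}X_a$ with $m_{abf}\ge0$. In the same way, $G_b^{BCA}=0$ and $G^{CBA}_{abf}=n_{abf}Y_b$ with $n_{abf}\ge0$.

By (R3), the two remaining orders add a nonnegative multiple of $\mathbb I$ to $G_{ab}$. Since $X_a$, $Y_b$ and $\mathbb I$ are linearly independent, Eq. (B2) forces this multiple to be zero. Only the branches with $C$ first survive.

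Write $\Gamma^{0j}=\langle0|\Gamma_{abf}|j\rangle$. Equation (B3) gives $\Gamma^{00}=(m_{abf}+n_{abf})/2$ and $\Gamma^{01}=(a\,m_{abf}-ib\,n_{abf})/2$. The rival therefore satisfies

$$\Delta\equiv a\,\mathrm{Re}\,\Gamma^{01}-b\,\mathrm{Im}\,\Gamma^{01}-\mathrm{Re}\,\Gamma^{00}=0 .\tag{B5}$$

In the SWITCH, both orders end in $|1\rangle$. Their amplitudes are $\langle y_b|1\rangle\langle x_a|K|0\rangle$ for $\pi$ and $\langle x_a|1\rangle\langle y_b|K|0\rangle$ for $\sigma$. For $K=\mathbb I$ or $|0\rangle\langle0|$, these equal $-ib/2$ and $a/2$. For $K=|1\rangle\langle0|$, they acquire the factors $a$ and $-ib$. With $\zeta=-iab\,e^{i\vartheta}\kappa_{\pi\sigma}/4$, a successful test gives

$$\begin{aligned}\Gamma^{00}&=\tfrac18(\kappa_{\pi\pi}+\kappa_{\sigma\sigma})+\mathrm{Re}\,\zeta,\\ \Gamma^{01}&=\tfrac a2\big(\tfrac14\kappa_{\pi\pi}+\zeta\big)-\tfrac{ib}2\big(\tfrac14\kappa_{\sigma\sigma}+\zeta^*\big).\end{aligned}$$

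Thus $\Delta=-ab\,\mathrm{Im}\,\zeta=\mathrm{Re}(e^{i\vartheta}\kappa_{\pi\sigma})/4$. This is nonzero for a suitable $\vartheta$, contradicting Eq. (B5) and completing the proof.

The argument used only positivity, normalization and linear constraints on finitely many forms on a finite-dimensional space. These conditions define a compact convex set of pseudo-state data that excludes the SWITCH. Some linear inequality in finitely many weak values is therefore violated by a nonzero margin, so the certification tolerates sufficiently small errors.

*Appendix C: Orders with a common future.*— Suppose that $\kappa$ is block diagonal, with one block for each future $u$. We extend the simulation idea behind the two-event no-go results of Refs. [7,9].

All orders in a block have the same set of laboratories before the probe. Let $\mathbf s$ and $\mathbf a$ be the settings and records of these laboratories. Just before the probe, the block contributes an unnormalized state $\tau_{u,\mathbf a|\mathbf s}$ of the control and the system. The control states are orthogonal, so

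$$\mathrm{tr}\,\tau_{u,\mathbf a|\mathbf s}=\sum_{\pi\in u}\kappa_{\pi\pi}\,p_\pi(\mathbf a|\mathbf s),\tag{C1}$$

where $p_\pi$ is the distribution of records in the fixed order $\pi$.

The rival draws $\pi$ with probability $\kappa_{\pi\pi}$ and calls the laboratories in that order. Each applies its true instrument and also outputs a classical copy of its setting and record. On reaching the probe, the circuit knows $u$, $\mathbf s$ and $\mathbf a$, and the pair $(u,\mathbf a)$ has occurred with probability (C1). The circuit discards the system and prepares the normalized state proportional to $\tau_{u,\mathbf a|\mathbf s}$. It sends the new system through the probe and then through the laboratories in $u$, and hands the system and the control to the detector.

All later operations act identically within a block, and different blocks have no coherence. Every form $W_o$ is therefore reproduced exactly, by a mixture of fixed orders.

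Finally, suppose that the probe is first and the input is maximally mixed. Each $\Gamma_o$ is then a measurement effect divided by $d$, and hence positive. A rival can call all laboratories before the probe, generate their records as above, and prepare a purification of $\Gamma_{\mathbf a}/p_{\mathbf a}$. It gives one half to the probe and the other half, with $\mathbf s$ and $\mathbf a$, to the detector. For each of its settings, the detector can then realize the required decomposition $\Gamma_{\mathbf a}=\sum_f\Gamma_{\mathbf af}$ [27]. This reproduces all weak values, so the first part of the dichotomy does not extend to that input.
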